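\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\KW}{\mathit{KW}}

\begin{document}

\title{Optimal Circuits Resilient to On-Line Short-Circuit Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study boolean circuits that remain correct when a constant fraction of the gates on every computation path are short-circuited. Our adversary is \emph{on-line}, as in interactive coding. Equivalently, the circuit has to stay resilient when its gates are duplicated. For formulas this is the usual model, and resilience costs only a polynomial blowup. We show that circuits behave differently, because \emph{resilience implies parallelism}: any function with a resilient circuit of size $S$ can be computed in depth $2^{O(\sqrt{\log S\log\log S})}$.

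As a consequence, making a circuit of size $s$ and depth $d\ge\log s$ resilient may require size $s^{\Omega(\log d/\log\log s)}$. This holds unconditionally for monotone circuits. For general circuits the bound $s^{\Omega(\log s/\log\log s)}$ holds provided that some function with polynomial-size circuits requires depth $n^{\Omega(1)}$.

We give a matching construction for all circuits. It has size $s^{O_\eps(1+\log d/\log\log s)}$ and tolerates a fraction $1/5-\eps$ of faults. We also show that tolerating a fraction $1/5$ requires exponential size.
\end{abstract}

\section{Introduction}

How much larger must a circuit be if some of its gates cannot be trusted? Kleitman, Leighton and Ma~\cite{KLM97} studied this question for \emph{short-circuit} faults, where a faulty AND or OR gate outputs one of its inputs, chosen by an adversary.

For formulas the answer is well understood. Kalai, Lewko and Rao~\cite{KLR12} showed that a polynomial blowup suffices against a constant fraction of faults on every path. Braverman, Efremenko, Gelles and Yitayew~\cite{BEGY19} showed that the best possible fraction is $1/5$.

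For circuits, Efremenko et al.~\cite{EHK22} turned any circuit of size $s$ into one of size $s^{O(\log s)}$ that tolerates a fraction $1/51$. Kalai and Saxena~\cite{KS25} obtained polynomial size when the original depth is polylogarithmic. In both works the difficulty is that the resilient circuit must remember earlier points of the computation in order to return to them after an error, and deep computations seem to need many such points. To our knowledge, no lower bound has shown that this cost is inherent.

The formula model can be extended to circuits in two ways. The \emph{static} model, in which the results of~\cite{EHK22,KS25} are stated, allows at most $k$ faulty gates on every path of the circuit. The \emph{on-line} model applies the same rule to the formula obtained by unfolding the circuit. The two agree on formulas, and on-line resilience implies static resilience. On-line resilience has three other descriptions (see Section~\ref{sec:prelim}).
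\begin{itemize}[itemsep=0pt]
\item The Karchmer--Wigderson protocol of the circuit withstands the usual adversary of interactive coding, who decides during the run which $k$ transmissions to corrupt.
\item Faults are counted only along the wires that produce the wrong output.
\item The circuit remains statically resilient however its gates are duplicated.
\end{itemize}
In this work we determine both the size and the noise threshold in the on-line model. Call a circuit of depth $D$ \emph{$\delta$-resilient} if it tolerates $k\ge\delta D$ on-line faults. Our main result is that small resilient circuits exist only for functions that can be computed quickly in parallel.

\begin{theorem}[Main]\label{thm:main}
Fix $\delta>0$. If $f$ has a $\delta$-resilient circuit of size $S$, of any depth and fan-in, then $f$ has a fan-in~$2$ circuit of depth $2^{O(\sqrt{\log S\log\log S})}$. If the first circuit is monotone, so is the second.
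\end{theorem}

If all circuits could be made resilient with a polynomial blowup, then every function in $\mathsf{P}/\mathrm{poly}$ would therefore have depth $n^{o(1)}$. Moreover, any function that requires depth $n^{\Omega(1)}$ requires resilient size $n^{\Omega(\log n/\log\log n)}$. For monotone circuits we get an unconditional bound at every depth.

\begin{theorem}[Converse for the size]\label{thm:lower}
Fix $\delta>0$. For all large $s$ and all $\log s\le d\le s$, there is a monotone fan-in~$2$ circuit of size at most $s$ and depth at most $d$ such that every equivalent $\delta$-resilient monotone circuit has size $s^{\Omega(\log d/\log\log s)}$.
\end{theorem}

The bound is tight, and it can be attained together with the best possible resilience.

\begin{theorem}[Achievability]\label{thm:upper}
For any $\eps>0$, any fan-in~$2$ circuit of size $s$ and depth $d$ has an equivalent $(\frac15-\eps)$-resilient circuit of fan-in $O_\eps(1)$ and size $s^{O_\eps(1+\log d/\log\log s)}$. The conversion preserves monotonicity and takes time polynomial in this size bound.
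\end{theorem}

\begin{theorem}[Converse for the noise]\label{thm:fifth}
Every $\frac15$-resilient circuit for the parity of $n$ bits has size at least $2^{n-2}$.
\end{theorem}

Thus, for every fixed $0<\delta<1/5$, the worst-case size of a $\delta$-resilient monotone version of a monotone circuit of size $s$ is
\[
s^{\Theta(\log s/\log\log s)}.
\]
The same holds for general circuits if some function in $\mathsf{P}/\mathrm{poly}$ requires depth $n^{\Omega(1)}$. Removing this assumption would separate $\mathsf{P}/\mathrm{poly}$ from $\mathsf{NC}^1$, by~\cite{KLR12}.

Theorem~\ref{thm:upper} applies to static faults as well. The converse theorems concern on-line faults only. What they say about the static model is that a construction beating our bounds must lose its resilience when gates are duplicated.

\subsection{Technique overview}

\paragraph{Converse: turning error tolerance into speed.}
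Given $x\in f^{-1}(0)$ and $y\in f^{-1}(1)$, Alice and Bob can walk down a circuit for $f$ to a literal that separates their inputs. A depth bound follows if they can do so with little communication. In a resilient circuit they can afford many arbitrary steps, and we spend these steps on skipping ahead.

Around each gate, grow a ball of descendants until it holds a $1/K$ fraction of the circuit. About $K\log S$ \emph{landmarks} hit all these balls. The parties tell each other how many more faults they could tolerate at each landmark, and jump to the one with the best balance of tolerance and progress. Suppose they later make $t$ steps of progress at a slightly better rate. Then no landmark can be close to them, or it would have been a better choice. So a ball around them, of radius proportional to $t$, holds at most a $1/K$ fraction of the circuit. They cross this ball recursively.

The radii grow geometrically, so each call makes only polylogarithmically many recursive calls. The recursion has $\log S/\log K$ levels. This proves Theorem~\ref{thm:main}. For Theorem~\ref{thm:lower} we take $K=s^{\Omega(1)}$ and apply a lower bound on the number of rounds.

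\paragraph{Achievability: list decoding with small memory.}
A resilient circuit is the state graph of a referee who listens to two parties, one honest but noisy and the other arbitrary. As in~\cite{BEGY19}, our parties extend a chain of uncorrupted steps and the noise creates forks. The referee cannot store the resulting tree, so it compresses the tree in two ways.

When there are too many branches, it shortens all of them and charges the removed steps to the parties, as in the Misra--Gries algorithm~\cite{MG82}. It also merges old steps into geometrically growing segments, as in exponential histograms~\cite{DGIM02}. Each operation loses only an $\eps$ fraction in the accounting of errors. Following the idea of Kalai and Saxena~\cite{KS25} of trading depth for memory, we advance in the original circuit only at a sparse set of positions. The outcome is a short weighted list of literals. A final vote among such lists gives the fraction $1/5$.

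\subsection{Other related work}

The correspondence between circuits and dag-like protocols is due to Razborov~\cite{Raz95} and Sokolov~\cite{Sok17}. Haeupler and Resch~\cite{HR18} and Efremenko et al.~\cite{EHK23} gave interactive coding schemes with memory $O(\log s\log d)$, using geometrically spaced meeting points. Haeupler and Resch suspected that memory $O(\log s)$ is impossible. Our converse concerns those protocols whose state graphs are circuits.

Interactive list decoding, and its use for unique decoding, was developed by Ghaffari and Haeupler~\cite{GH14} and by Braverman and Efremenko~\cite{BE17}. The attack behind Theorem~\ref{thm:fifth} is that of~\cite{BEGY19}, with a count of gates in place of a count of transcripts. Landmarks that hit large neighborhoods are a standard tool in graph algorithms, e.g.,~\cite{UY91}. The hard function in Theorem~\ref{thm:lower} is of the kind introduced by Raz and McKenzie~\cite{RM99}, and round lower bounds for such functions go back to de Rezende, Nordstr\"om and Vinyals~\cite{dRNV16}.

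\subsection{Organization}

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:parallel} proves Theorem~\ref{thm:main}, and Section~\ref{sec:fifth} proves Theorem~\ref{thm:fifth}. Section~\ref{sec:large} gives the list-decodable scheme over a large alphabet. Section~\ref{sec:small} reduces the alphabet and reaches resilience $1/5-\eps$. Section~\ref{sec:size} derives Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Circuits.}
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. A circuit is a directed acyclic graph whose nodes are all reachable from its root, the output. Edges lead from a gate to its inputs, called its children. Gates are $\wedge$ or $\vee$, and leaves are literals or constants. The circuit is \emph{monotone} if no literal is negated. Its size is the number of nodes, which we assume is at least $4$. The height $\hgt(v)$ is the length of a longest path from $v$ to a leaf, and the depth is the height of the root. All functions are non-constant.

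\paragraph{Karchmer--Wigderson games.}
In the game $\KW_f$, Alice holds $x\in f^{-1}(0)$, Bob holds $y\in f^{-1}(1)$, and they must output a literal that is $0$ on $x$ and $1$ on $y$.

\begin{theorem}[\cite{KW90}]\label{thm:KW}
A deterministic protocol for $\KW_f$ that communicates $c$ bits yields a fan-in~$2$ formula for $f$ of depth at most $c$, whose leaves are literals output by the protocol.
\end{theorem}

\paragraph{On-line faults.}
A fault pattern marks some gates as faulty and chooses a child for each of them. A faulty gate takes the value of that child. The \emph{unfolding} of a circuit is the formula that has one copy of a node for each path from the root to that node.

\begin{definition}
A circuit for $f$ \emph{tolerates $k$ on-line faults} if its unfolding computes $f$ under every fault pattern with at most $k$ faulty gates on each root-to-leaf path. For $0<\delta\le1$, a circuit of depth $D$ is \emph{$\delta$-resilient} if it tolerates $\lceil\delta D\rceil$ on-line faults.
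\end{definition}

Duplicating a gate does not change the unfolding, and the unfolding is itself obtained by duplications. So a circuit tolerates $k$ on-line faults exactly when all circuits obtained from it by duplications tolerate $k$ static faults.

Alice owns the $\wedge$-gates and Bob owns the $\vee$-gates. On input $z$, the \emph{honest} party is Alice if $f(z)=0$, and Bob otherwise. A node is \emph{right} if its fault-free value is $f(z)$, and \emph{wrong} otherwise. In the \emph{$k$-fault game} a token moves from the root to a leaf. At her own gates the honest party names a child, but an adversary may override her choice, at most $k$ times in all. At the other gates the adversary chooses. The honest party wins if the token reaches a right leaf.

Define the \emph{cost} $c_z(v)$ to be $\infty$ at a right leaf and $0$ at a wrong leaf. At a gate, with $w$ ranging over its children, let
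\begin{equation}\label{eq:cost}
c_z(v)=\begin{cases}
\min\{\max_w c_z(w),\ 1+\min_w c_z(w)\} & \text{if the honest party owns } v,\\
\min_w c_z(w) & \text{otherwise.}
\end{cases}
\end{equation}
Finally, a \emph{certificate} for the value $b$ in a faulty circuit is a subgraph that contains the root and whose leaves all have value $b$. At each of its faulty gates it keeps the wire that is copied. At each of its other gates it keeps enough wires to force the value $b$.

\begin{lemma}\label{lem:equiv}
The following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The circuit computes $f$ and tolerates $k$ on-line faults.
\item For every $z$, we have $c_z(\mathrm{root})>k$.
\item For every $z$, the honest party can win the $k$-fault game.
\item No input $z$ and fault pattern admit a certificate for $1-f(z)$ with at most $k$ faults on each of its paths.
\end{enumerate}
\end{lemma}

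\begin{proof}
Fix $z$, and say $f(z)=0$. In each of (a), (c) and (d), consider the least budget with which the adversary succeeds at a node $v$, that is, obtains the value $1$ at $v$ or wins from $v$. At an $\vee$-gate it must succeed at some child. At an $\wedge$-gate it must either succeed at every child, or spend one fault and succeed at some child. Budgets are per path, so this quantity obeys~\eqref{eq:cost}. In (d) the optimal choice at a node depends only on that node, so the choices agree at shared nodes.
\end{proof}

We say that $z$ \emph{steers} at a gate of its honest party if the token moves to a child that maximizes $c_z$. By~\eqref{eq:cost}:
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item Along any edge, $c_z$ drops by at most $1$.
\item It does not drop when $z$ steers, nor at a gate of the other party.
\end{enumerate}
Constant leaves are only a convenience. The usual rules for eliminating them increase neither size nor depth and decrease no cost.

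\paragraph{Refereed protocols.}
A \emph{refereed protocol} is an acyclic state machine, called the referee. In each non-final state a designated party sends a symbol, and the received symbol determines the next state. The \emph{memory} is the logarithm of the number of states. The honest party knows $z$ and sees all received symbols, but some of her symbols are corrupted. The symbols of the other party are arbitrary.

If final states are labeled by literals or constants, the state graph is a circuit, with Alice's states as $\wedge$-gates and Bob's as $\vee$-gates. Suppose that for every $z$ the honest party can force a label of value $f(z)$ despite $k$ corruptions. By Lemma~\ref{lem:equiv}, this circuit then computes $f$ and tolerates $k$ on-line faults.

\section{Resilience without Parallelism is Impossible}\label{sec:parallel}

We prove the following more precise form of Theorem~\ref{thm:main}.

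\begin{theorem}\label{thm:rounds}
Let $f$ have a $\delta$-resilient circuit of size $S$. For every integer $J\ge1$, the game $\KW_f$ has a deterministic protocol with at most
\[
R=\left(\frac{6J\log S}{\delta}\right)^{J}
\]
messages, each of $O(S^{1/J}\log^2S)$ bits. Its output is always a leaf of the circuit.
\end{theorem}

Let $D<S$ be the depth of the circuit. Set $k=\lceil\delta D\rceil$, $K=S^{1/J}$ and $\gamma=\delta/J$. For the inputs $x,y$ of Alice and Bob, define
\[
m(v)=\min\{c_x(v),\,c_y(v),\,k+1\},\qquad \Psi_j(v)=m(v)-j\gamma\,\hgt(v)\quad(0\le j\le J).
\]
For a set of nodes $U$ and $u\in U$, let $\Ball_U(u,r)$ be the set of nodes reachable from $u$ by a path inside $U$ with at most $r$ edges. We allow $r=\infty$.

The procedure below is called on a gate $v$ and a set $U\ni v$ with $|U|\le K^j$, all of whose nodes are reachable from $v$ inside $U$. Both parties know its arguments.

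\begin{framed}
\noindent\textbf{Procedure} \textsc{Escape}$(j,v,U)$

\smallskip\noindent
If $j=0$, the owner of $v$ steers according to its input and announces the chosen child. Return this child. If $j\ge1$:
\begin{enumerate}[itemsep=1pt]
\item For $u\in U$, let $r(u)$ be the largest $r\in\{0,1,\dots,\infty\}$ with $|\Ball_U(u,r)|\le K^{j-1}$. Fix a set $H\subseteq U$ of at most $K\ln S+2$ nodes that contains $v$ and meets $\Ball_U(u,r(u)+1)$ whenever $r(u)$ is finite.
\item Alice sends $\min\{c_x(h),k+1\}$ for all $h\in H$, and Bob sends $\min\{c_y(h),k+1\}$. Let $u$ be a node of $H$ that maximizes $\Psi_j$.
\item While $u$ is in $U$ and is not a leaf, set $u\gets\textsc{Escape}(j-1,u,\Ball_U(u,r(u)))$.
\item Return $u$.
\end{enumerate}
\end{framed}

The set $H$ exists and does not depend on the inputs. Indeed, there are at most $S$ balls to meet, and each has more than $K^{j-1}\ge|U|/K$ nodes. So $\lceil K\ln S\rceil$ random nodes of $U$ meet all of them with positive probability. The recursive calls in Step~3 satisfy the precondition by the definition of $r(u)$.

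\begin{lemma}\label{lem:escape}
\textsc{Escape}$(j,v,U)$ returns a node $w$ such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $w$ is a leaf or lies outside $U$;
\item $w$ is the end of a path from $v$ whose other nodes all lie in $U$;
\item $\Psi_j(w)\ge\Psi_j(v)$.
\end{enumerate}
Moreover, the loop in Step~3 runs at most $2+2\ln S/\gamma$ times.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ we have $U=\{v\}$, and (c) follows from (F2).

Let $j\ge1$. Let $u_0$ be the node chosen in Step~2, and let $u_1,u_2,\dots$ be the later values of $u$. By induction they lie on a path that stays in $U$ except possibly at its end. Each call moves strictly down, so the loop stops at some $u_n$. This gives (a) and (b).

Put $t_i=\hgt(u_0)-\hgt(u_i)$. By induction $\Psi_{j-1}(u_i)\ge\Psi_{j-1}(u_0)$, and hence
\begin{equation}\label{eq:gain}
\Psi_j(u_i)\ \ge\ \Psi_j(u_0)+\gamma t_i .
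\end{equation}
Since $v\in H$, we have $\Psi_j(u_0)\ge\Psi_j(v)$, and (c) follows.

To bound $n$, let $i\le n-2$. Then $u_{i+1}$ is a gate in $U$. By induction it is reachable from $u_i$ inside $U$, but it is not in $\Ball_U(u_i,r(u_i))$. Hence $r(u_i)$ is finite and
\[
t_{i+1}\ \ge\ t_i+r(u_i)+1 .
\]
Some $h\in H$ is reachable from $u_i$ in at most $r(u_i)+1$ steps. By (F1), $m(h)\ge m(u_i)-r(u_i)-1$. Also $\hgt(h)\le\hgt(u_i)$. The maximality of $u_0$ and~\eqref{eq:gain} now give
\[
\Psi_j(u_0)\ \ge\ \Psi_j(h)\ \ge\ \Psi_j(u_i)-r(u_i)-1\ \ge\ \Psi_j(u_0)+\gamma t_i-r(u_i)-1 .
\]
Thus $r(u_i)+1\ge\gamma t_i$, and $t_{i+1}\ge\max\{t_i+1,(1+\gamma)t_i\}$. If $n\ge2$, it follows that $(1+\gamma)^{n-2}\le t_{n-1}\le S$. The bound on $n$ follows from $\ln(1+\gamma)\ge\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Run \textsc{Escape}$(J,\mathrm{root},U)$, where $U$ is the set of all nodes. It returns a leaf $w$ with
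\[
m(w)=\Psi_J(w)\ \ge\ \Psi_J(\mathrm{root})=k+1-\delta D>0 .
\]
So $w$ is right for both inputs: it is $0$ on $x$ and $1$ on $y$.

A call of level $0$ sends one message. A call of a higher level sends two messages of $O(K\log^2S)$ bits and makes at most $2+2J\ln S/\delta$ recursive calls. The total number of messages is at most $(4+2J\ln S/\delta)^J\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $J=\lceil\sqrt{\log S/\log\log S}\,\rceil$. Both $R$ and $S^{1/J}$ are $2^{O(\sqrt{\log S\log\log S})}$. Apply Theorem~\ref{thm:KW}.
\end{proof}

\begin{remark}
The fraction $\delta$ need not be constant. If $\delta=S^{-o(1)}$, then every fixed $J$ gives depth $S^{1/J+o(1)}$, so $f$ has depth $S^{o(1)}$.
\end{remark}

\section{Resilience $1/5$ Requires Exponential Size}\label{sec:fifth}

\begin{proof}[Proof of Theorem~\ref{thm:fifth}]
Let the circuit tolerate $k$ on-line faults and have depth at most $5k$. For $x$ of even parity and $y$ of odd parity, start at the root and let $x$ and $y$ steer for $2k$ steps, or until a leaf is reached. The walk ends at a node $v=v(x,y)$ of height at most $3k$, with $c_x(v),c_y(v)>k$. Some party moved at most $k$ times. Fix such a party and call it the \emph{type} of the pair.

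We claim that two pairs of type Alice with the same node $v$ have the same second component. By symmetry, two pairs of type Bob with the same node then have the same first component. So each node serves at most $2\cdot2^{n-1}$ of the $2^{2n-2}$ pairs, and the theorem follows.

Suppose the claim fails. Let $x$ be the first component of one of the two pairs, and let $i$ be a coordinate on which their second components differ. Name these components $y$ and $y'$ so that $x_i=y_i\ne y'_i$. Let $x'$ be $y$ with its $i$-th bit flipped. Then $x'$ has even parity. Since $v$ is reached with at most $k$ moves of Alice, (F1) and (F2) give $c_{x'}(v)\ge1$.

Continue from $v$ to a leaf. Let $x'$ steer at the $\wedge$-gates. Let $y'$ steer at the first $k$ of the $\vee$-gates, and $y$ at the remaining ones. Both $c_{x'}$ and $c_y$ are positive at the leaf, so the leaf is the literal on coordinate $i$ that is $1$ on $y$.

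If this walk passed at most $2k$ $\vee$-gates, then $c_{y'}$ is positive at the leaf as well. This contradicts $y'_i\ne y_i$. Otherwise it passed fewer than $k$ $\wedge$-gates, so $c_x$ is positive at the leaf. This contradicts $x_i=y_i$.
\end{proof}

\section{A List-Decodable Scheme with a Large Alphabet}\label{sec:large}

Throughout Sections~\ref{sec:large} and~\ref{sec:small}, $C$ is a fan-in~$2$ circuit for $f$ of size $s$ and depth $d\ge1$. We fix an integer $L\ge100$ and put $\eps=1/L$. A \emph{term} is a leaf of $C$ or a constant. It is right if its value is $f(z)$, and wrong otherwise.

\begin{definition}
A set $P$ of positive integers is \emph{$J$-sparse} if, for every $p\in P$, the differences $p-q$ with $q\in P$ and $q<p$ are covered by $J$ intervals of the form $[r,2r]$.
\end{definition}

Fix $J\ge1$ and a $J$-sparse set $P$ with $|P|=d$. Let $N=L^2\max P$.

\begin{proposition}\label{prop:list}
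There is a refereed protocol with $N$ steps and memory $O_\eps(J\log s+\log N)$, in which each party sends one message of $O_\eps(J)$ bits per step. It outputs a probability distribution $\nu$ on at most $L+2$ terms. If $e$ messages of the honest party are corrupted, then $\nu(\text{wrong terms})\le e/N+3\eps$.
\end{proposition}

\subsection{The coding scheme}

The referee stores a rooted tree. To distinguish it from $C$, we speak of its \emph{vertices}, and we call a childless vertex a \emph{tip}. Each vertex $u$ carries a node $g(u)$ of $C$ and an integer position $\pos(u)$. The root has position $0$ and carries the root of $C$.

A vertex $u$ with parent $v$ has \emph{weight} $w(u)=\pos(u)-\pos(v)\ge1$. It is \emph{anchored} if $\pos(v)+1\in P$. We write $W(u)$ for the total weight of the proper descendants of $u$. Each pair of siblings is \emph{assigned} to one of the parties. A pair of distinct tips inherits the assignment of the two siblings at which their paths from the root separate. The referee also keeps two penalty counters, $\pen_A$ and $\pen_B$. Initially they are $0$ and the tree is a single vertex.

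A message consists of a set of vertices and one bit for each vertex. After receiving the sets $I_A,I_B$ and the bits, the referee acts as follows. All ties are broken in a fixed way.

\begin{framed}
\noindent\textbf{One step of the referee}
\begin{description}[itemsep=3pt]
\item[Grow.] Start at the root, and move to a child in $I_A\cap I_B$ as long as there is one. Let $v$ be the vertex reached. Give $v$ a new child $u$ with $\pos(u)=\pos(v)+1$.

If $\pos(u)\in P$ and $g(v)$ is a gate, let $g(u)$ be the child of $g(v)$ indicated by the bit that the owner of $g(v)$ sent for $v$. Otherwise let $g(u)=g(v)$. For each older child $c$ of $v$, assign $\{u,c\}$ to a party whose received set omits $c$.

\item[Trim.] If there are now $L+1$ tips, let $n_A$ be the largest size of a set of tips with no pair assigned to Alice, and define $n_B$ likewise. Add $L+1-n_A$ to $\pen_A$ and $L+1-n_B$ to $\pen_B$. Decrease the position of each of the $L+1$ tips by one, and delete those whose weight becomes $0$.

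\item[Merge.] Repeat while possible. Take a non-root vertex $u$ with a single child $c$, such that either
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $c$ is not anchored, or
\item $u$ and $c$ are anchored and $w(u)+w(c)\le\eps W(c)$.
\end{enumerate}
Replace $u$ and $c$ by one vertex. It has the parent and the sibling assignments of $u$, and the node, position and children of $c$.
\end{description}
\end{framed}

After $N$ steps, each vertex $u$ with $\pos(u)\ge\max P$ puts mass $w(u)$ on $g(u)$. The constant $1$ receives mass $\pen_A$, and the constant $0$ receives mass $\pen_B$. If the total exceeds $N$, the excess is discarded. If it is less than $N$, the deficit is added to the constant $0$. Dividing by $N$ gives $\nu$.

\subsection{Basic properties}

The next two lemmas hold whatever messages are received.

\begin{lemma}\label{lem:basic}
After every step there are at most $L$ tips, and every vertex $u$ with parent $v$ satisfies:
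\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $g(u)$ is reachable from $g(v)$ in $C$, and $g(u)=g(v)$ if $u$ is not anchored;
\item $\hgt(g(u))\le\max\{0,\ d-|P\cap[\pos(u)]|\}$.
\end{enumerate}
The output $\nu$ is supported on at most $L+2$ terms, and the deficit is at most $2\eps N$.
\end{lemma}

\begin{proof}
Grow increases the number of tips only if $v$ already had a child. If Trim follows, it deletes the new vertex $u$. Every tip after Trim is either an old tip or the parent of a deleted tip other than $u$. So at most $L$ tips remain. Merge does not change their number.

Grow establishes (a) and (b) for the new vertex. Trim only lowers the positions of tips, so it preserves both. A merged vertex has the node and position of $c$, so (b) and the conditions on its children persist. It is anchored exactly when $u$ was. If it is not anchored, the merge was of type (i), so $g(c)=g(u)$ and (a) persists too.

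By (b), a vertex of position at least $\max P$ carries a leaf of $C$. By (a), at most one leaf of $C$ occurs on the path from the root to a given tip. This bounds the support.

Consider a set of tips with no pair assigned to Alice and a set with no pair assigned to Bob. They share at most one tip, so $n_A+n_B\le L+2$. Thus each Trim removes weight $L+1$ and adds at least $L$ to the penalties. The total weight ever created is $N$, so there are at most $\eps N$ Trims. At the end, the vertices of position below $\max P$ have total weight at most $L\max P=\eps N$. Hence the deficit is at most $2\eps N$.
\end{proof}

\begin{lemma}\label{lem:memory}
After every step the tree has $O(L^2J)$ vertices, and the referee's state can be stored in $O_\eps(J\log s+\log N)$ bits.
\end{lemma}

\begin{proof}
Call a non-root vertex with exactly one child \emph{unary}. At most $2L$ vertices are not unary, so the unary vertices form at most $2L$ maximal chains. Let $u_1,\dots,u_n$ be such a chain, listed from the top.

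No merge of type (i) applies, so $p_i=\pos(u_i)+1$ belongs to $P$ for every $i$. In particular $u_2,\dots,u_n$ are anchored. Put $x_i=p_n-p_i$. No merge of type (ii) applies, so for $2\le i\le n-1$,
\[
x_{i-1}-x_{i+1}=w(u_i)+w(u_{i+1})>\eps W(u_{i+1})\ge\eps x_{i+1}.
\]
Since $(1+\eps)^L\ge2$, an interval $[r,2r]$ contains at most $2L$ of the $x_i$. Sparsity gives $n\le2LJ+1$.

Each node $g(u)$ takes $O(\log s)$ bits. The position of a unary vertex is determined by an element of $P$, so it takes $O(\log s)$ bits as well. The other $O(L)$ positions, the penalties and the step counter take $O(\log N)$ bits each. The shape of the tree takes $O(1)$ bits per vertex, and there are $O(L^2)$ pairs of siblings.
\end{proof}

In particular, messages have $O_\eps(J)$ bits.

\subsection{Correctness}

The honest party keeps a set $I$ of \emph{endorsed} vertices, which initially holds the root. In each step she sends $I$. For each $u\in I$ that carries one of her gates, her bit points to a right child of that gate. She endorses the new vertex exactly when her message arrives intact. After a merge of type (i) she endorses the merged vertex exactly when she endorsed $u$, and after a merge of type (ii) exactly when she endorsed $c$.

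Let $F$ be the set of unendorsed vertices whose parent is endorsed, and put
\[
\Phi=\sum_{u\in F}\phi(u),\qquad \phi(u)=\max\{w(u)+W(u),\ (1+\eps)W(u)\}.
\]
The second expression in $\phi$ is a reserve that pays for merges.

\begin{lemma}\label{lem:honest}
At all times:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $I$ contains the root and is closed under taking parents. Its vertices carry right nodes, and no pair of siblings in $I$ is assigned to the honest party.
\item If $\pen$ is her penalty and $e$ is the number of her messages corrupted so far, then $\pen+\Phi\le(1+\eps)e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check the three operations.

\emph{Grow.} Suppose her message is intact. Then $v\in I$, so $g(v)$ is right. If it is her gate, it has a right child and she pointed to one. If it is the other party's gate, all its children are right. So $g(u)$ is right. A pair $\{u,c\}$ is assigned to her only if $c\notin I$. Thus (a) persists and $\Phi$ is unchanged.

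If her message is corrupted, then $u$ is not endorsed. Either $u$ joins $F$ with $\phi(u)=1$, or it raises $W$ by one at a single member of $F$. In both cases $\Phi$ grows by at most $1+\eps$.

\emph{Trim.} Say she is Alice. By (a), no pair of endorsed tips is assigned to her, so at least $L+1-n_A$ tips are unendorsed. Shortening such a tip lowers $\Phi$ by at least one. Indeed, either the tip is in $F$ and its $\phi$ equals its weight, or it lowers $W$ at its ancestor in $F$. So $\pen+\Phi$ does not grow. Deleting tips preserves (a).

\emph{Merge.} Part (a) persists because an endorsed merged vertex comes from an endorsed $u$, and its node $g(c)$ is right. For type (i), this uses $g(c)=g(u)$.

If $u$ and $c$ are both endorsed, $\Phi$ is unchanged. If neither is, then at the member of $F$ at or above $u$, the sum $w+W$ is unchanged and $W$ does not grow. It remains to consider $u\in I$ and $c\in F$.

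In type (i), the children $c'$ of $c$ replace $c$ in $F$, and
\[
\sum_{c'}\phi(c')\le(1+\eps)\sum_{c'}\bigl(w(c')+W(c')\bigr)=(1+\eps)W(c)\le\phi(c).
\]
In type (ii), the merged vertex replaces $c$ in $F$. Its weight is at most $\eps W(c)$, so its $\phi$ equals $(1+\eps)W(c)\le\phi(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
Only the bound on the wrong mass remains. The other party's penalty is placed on the right constant. So wrong mass can come only from unendorsed vertices, from the honest party's penalty, and from the deficit. The unendorsed vertices have total weight at most $\Phi$. By Lemmas~\ref{lem:basic} and~\ref{lem:honest}, the wrong mass is at most $(1+\eps)e+2\eps N\le e+3\eps N$.
\end{proof}

\section{A Scheme with a Constant-Size Alphabet and Resilience $1/5-\eps$}\label{sec:small}

\subsection{Reducing the alphabet}

\begin{lemma}\label{lem:block}
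There is a refereed protocol over an alphabet of size $O_\eps(1)$, with memory $O_\eps(J\log s+\log N)$, in which each party sends $h$ symbols, where $N\le h=O_\eps(JN)$. It outputs a list of $Q=L(L+2)$ terms and a distribution $\nu$ on its entries. If $e$ symbols of the honest party are corrupted, then $\nu(\text{wrong entries})\le e/h+6\eps$.
\end{lemma}

\begin{proof}
Run $L$ copies of the protocol of Proposition~\ref{prop:list}. In each step, each party encodes the tuple of its $L$ messages as one codeword of length $\ell=O_\eps(J)$. We use a code over an alphabet of size $O_\eps(1)$ in which distinct codewords agree in at most $\eps^3\ell$ places. Such a code exists by the Gilbert--Varshamov bound and can be found greedily in time $2^{O_\eps(J)}$.

Given a received word, consider the codewords that agree with it on a fraction at least $\eps$ of the places. By inclusion--exclusion, the agreement fractions of any $t\le2L$ of them sum to at most $1+\binom t2\eps^3\le1+2\eps$. So there are fewer than $2L$ such codewords, and this bound applies to all of them together.

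The referee fills $L$ slots with tuples. Each such codeword, of agreement fraction $a$, gets $\lfloor aL/(1+2\eps)\rfloor$ slots. Any remaining slots are filled arbitrarily. Copy $i$ receives the $i$-th component of the tuple in slot $i$.

If a fraction $\alpha$ of a codeword is corrupted, its tuple gets at least $(1-\alpha-3\eps)L$ slots. So the fraction of corrupted honest messages, averaged over the copies, is at most $e/h+3\eps$, where $h=N\ell$. Output the average of the $L$ distributions.
\end{proof}

\subsection{The coding scheme}

Set $h'=(1-12\eps)h$ and $k=\lfloor(L-1)h'/2\rfloor$. The scheme has two phases.

\paragraph{List phase.}
Run the protocol of Lemma~\ref{lem:block} $L$ times. We call these runs \emph{blocks}. The referee stores the list and the distribution $\nu_t$ of each block $t$.

A \emph{hypothesis} $\tau\in\{0,1\}^{[L]\times[Q]}$ gives a value to each entry of each list. The \emph{true} hypothesis gives their values on $z$. Each symbol of block $t$ is extended by a \emph{header}, in which the honest party reports the true values of all entries of the blocks before $t$. The alphabet still has size $O_\eps(1)$.

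Alice's \emph{charge} for $\tau$ in block $t$ is the larger of two numbers:
\begin{itemize}[itemsep=0pt]
\item the number of her received headers in block $t$ that disagree with $\tau$;
\item $h\cdot\bigl(\nu_t(\text{entries to which $\tau$ gives the value }1)-6\eps\bigr)$.
\end{itemize}
Bob's charge is defined in the same way, with the value $0$ in place of $1$. Charges are nonnegative, and the charge in block $t$ depends only on the values of $\tau$ in blocks $1,\dots,t$.

\paragraph{Voting phase.}
A vote is one symbol that names a hypothesis. The honest party always names the true one. A hypothesis is \emph{alive} for a party if that party's total charge for it, plus the number of that party's received votes for other hypotheses, is at most $k$. The referee repeats the following.

\begin{framed}
\begin{enumerate}[itemsep=1pt]
\item If no hypothesis is alive for Alice, output $1$. If none is alive for Bob, output $0$.
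\item Let $\sigma_A$ be the first block on which two of Alice's alive hypotheses differ, or $L+1$ if she has only one. Define $\sigma_B$ likewise, and let $\sigma=\min\{\sigma_A,\sigma_B\}$.
\item If some entry of a block before $\sigma$ is $0$ in Alice's alive hypotheses and $1$ in Bob's, output it.
\item Otherwise take one vote, from Alice if $\sigma_A=\sigma$ and from Bob if not.
\end{enumerate}
\end{framed}

\subsection{Analysis}

\begin{lemma}\label{lem:votes}
Whatever symbols are received, the referee takes at most $k+2$ votes.
\end{lemma}

\begin{proof}
Consider a moment just before some vote. Let $\alpha$ be alive for Alice and $\beta$ for Bob. They were alive at all earlier moments too. Let $A(t)$ be Alice's total charge for $\alpha$ in the blocks before $t$, and let $B(t)$ be Bob's for $\beta$. Both functions are nondecreasing and take values in $[0,k]$. Let $v_A$ and $v_B$ count the votes of the two parties, including the one about to be taken.

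Let $\sigma$ be the value computed just before any one of these votes. Step~3 failed, so every entry of a block before $\sigma$ is $1$ in $\alpha$ or $0$ in $\beta$. In each such block the two charges add up to at least $h'$. Hence
\begin{equation}\label{eq:pair}
(\sigma-1)h'\le A(\sigma)+B(\sigma).
\end{equation}
Since $2k\le(L-1)h'$, this also shows that $\sigma\le L$.

Suppose $v_A\ge1$, and let $\sigma_1$ be the value of $\sigma$ just before the last of Alice's $v_A$ votes. At that moment she had an alive hypothesis $\alpha'$ that first differs from $\alpha$ in block $\sigma_1$. The two have equal charges before that block. Each of her headers in a later block, and each of her $v_A-1$ earlier votes, disagrees with at least one of them. Both were alive, so
\[
2A(\sigma_1)+(L-\sigma_1)h+(v_A-1)\le2k\le(L-1)h'.
\]
Using $h\ge h'$ and then~\eqref{eq:pair}, we get
\[
v_A-1\le(\sigma_1-1)h'-2A(\sigma_1)\le B(\sigma_1)-A(\sigma_1).
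\]
In the same way, if $v_B\ge1$ then $v_B-1\le A(\sigma_2)-B(\sigma_2)$ for some $\sigma_2$.

If only one party has voted, there are thus at most $k+1$ votes. Otherwise assume by symmetry that $\sigma_1\le\sigma_2$. Then $B(\sigma_1)\le B(\sigma_2)$, and adding the two bounds gives $v_A+v_B-2\le A(\sigma_2)\le k$.
\end{proof}

\begin{theorem}\label{thm:scheme}
The function $f$ has a $(\frac15-O(\eps))$-resilient circuit of fan-in $O_\eps(1)$, depth $O_\eps(J\max P)$ and size $(s^J\max P)^{O_\eps(1)}$. All its literals occur in $C$.
\end{theorem}

\begin{proof}
Suppose at most $k$ symbols of the honest party are corrupted. By Lemma~\ref{lem:block}, her charge for the true hypothesis in a block is at most the number of her corrupted symbols in that block. So the true hypothesis stays alive for her, and the output of Step~1 or Step~3 has value $f(z)$. The state graph therefore tolerates $k$ on-line faults.

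By Lemma~\ref{lem:votes} its depth is at most $2Lh+k+2$. Since $k\ge(1-14\eps)Lh/2$, this is $(5+O(\eps))k$.

Besides the state of the current block, the referee stores $O_\eps(1)$ terms and $O_\eps(1)$ numbers of $O_\eps(\log h)$ bits each. Its memory is thus $O_\eps(J\log s+\log N)$.
\end{proof}

\section{Applications to the Size of Resilient Circuits}\label{sec:size}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $J=1+\lfloor\log d/\log\log s\rfloor$ and $\lambda=J\lceil\log s\rceil$. Consider the integers $\sum_{i\in X}4^i$, where $X$ is a $J$-element subset of $\{0,\dots,\lambda-1\}$. There are $\binom\lambda J\ge(\log s)^J\ge d$ of them. Let $P$ consist of any $d$.

Let $q<p$ be in $P$, and let $i$ be the highest base-$4$ digit in which they differ. Then $i$ is one of the $J$ nonzero digits of $p$, and $\frac23\,4^i\le p-q\le\frac43\,4^i$. So $P$ is $J$-sparse. Also $\max P<4^\lambda=s^{O(J)}$.

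Apply Theorem~\ref{thm:scheme} and rescale $\eps$. The circuit is built by listing the referee's states and computing their transitions, which takes time $s^{O_\eps(J)}$.
\end{proof}

\begin{remark}
For $d\ge2$, the choice $P=[d]$ and $J=\lceil\log d\rceil$ gives size $s^{O_\eps(\log d)}$ with depth only $O_\eps(d\log d)$. With either choice, replacing each gate by a balanced binary tree gives a fan-in~$2$ circuit that is $\delta$-resilient for an absolute constant $\delta>0$.
\end{remark}

\subsection{The lower bound}

We need a monotone function whose Karchmer--Wigderson game takes many rounds even when messages are long. A \emph{parallel decision tree} queries a set of input bits in each round. Its query complexity is the largest total number of queries along a root-to-leaf path. We use the round-preserving lifting theorem of Chattopadhyay, Filmus, Koroth, Meir and Pitassi, for the inner product gadget.

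\begin{theorem}[{\cite[Section~4]{CFKMP21}}]\label{thm:lift}
There is a constant $c$ such that the following holds. Let $\mathcal S$ be a search problem on $n\ge2$ bits, and let $\beta\ge c\log n$. Give Alice $\xi_1,\dots,\xi_n\in\{0,1\}^\beta$ and Bob $\eta_1,\dots,\eta_n\in\{0,1\}^\beta$. Suppose a deterministic protocol with $R$ messages and $M$ bits in total solves $\mathcal S$ on the input $(\langle\xi_i,\eta_i\rangle \bmod 2)_{i\in[n]}$. Then $\mathcal S$ has a deterministic parallel decision tree with $O(R)$ rounds and query complexity $O(M/\beta)$.
\end{theorem}

For integers $b\ge1$ and $1\le t\le2^b$, let $V=\{0,\dots,t\}\times\{0,1\}^b$. The first coordinate of a point of $V$ is its layer. For $i<t$, the point $(i,u_1\cdots u_b)$ has the two successors $(i+1,u_2\cdots u_b0)$ and $(i+1,u_2\cdots u_b1)$. Let $p_0=(0,0^b)$.

The input of the search problem $\mathcal S_{b,t}$ is a labeling of $V$ by bits. A solution is either the true statement that $p_0$ has label $1$, or a point of label $0$ that has no successor of label $0$.

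\begin{lemma}\label{lem:tree}
If a parallel decision tree solves $\mathcal S_{b,t}$ in $r$ rounds and $(r+1)b\le t$, then its query complexity $q$ is at least $2^b-1$.
\end{lemma}

\begin{proof}
Take a uniformly random walk from $p_0$ to layer $t$. Label its points $0$ and all others $1$. The only solution is the last point of the walk.

Run the tree with modified answers. In round $i$, answer truthfully in the layers up to $ib$, and answer $1$ in the later layers. The queries of round $i$ then depend only on the first $(i-1)b$ steps of the walk. Given these steps, the walk's point in any layer from $ib$ onward is uniform. So the expected number of false answers is at most $q2^{-b}$.

Similarly, the output depends only on the first $rb$ steps, so it is correct with probability at most $2^{-b}$. But it is correct whenever no answer is false. Hence $1\le(q+1)2^{-b}$.
\end{proof}

We now define the function. Let $\beta=\lceil c\log|V|\rceil=O(b)$, and let $a,a',a''$ range over $\{0,1\}^\beta$. For $p$ in layer $t$, let $G_{p,a}$ be a variable $z_{p,a}$. For $p$ with successors $p',p''$, let
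\[
G_{p,a}=\bigvee_{a',a''}\bigl(z_{p,a,a',a''}\wedge G_{p',a'}\wedge G_{p'',a''}\bigr),
\qquad\text{and let}\qquad
f_{b,t}=\bigvee_a\bigl(z_a\wedge G_{p_0,a}\bigr).
\]
For an absolute constant $c_1$, this gives a monotone fan-in~$2$ circuit of size at most $2^{c_1b}$ and depth at most $c_1tb$.

\begin{lemma}\label{lem:hard}
Suppose a protocol for $\KW_{f_{b,t}}$ outputs only unnegated variables, and has $R\ge1$ messages and $M\ge1$ bits in total. Then $R=\Omega(t/b)$ or $M=\Omega(2^b)$.
\end{lemma}

\begin{proof}
Let Alice hold $(\xi_p)_{p\in V}$ and Bob hold $(\eta_p)_{p\in V}$. Put $\chi(p,a)=\langle\xi_p,a\rangle\bmod2$.

Bob sets to $1$ exactly the variables $z_{\eta_{p_0}}$, $z_{p,\eta_p}$ and $z_{p,\eta_p,\eta_{p'},\eta_{p''}}$. Then $G_{p,\eta_p}=1$ for every $p$, so the function is $1$ on his input.

Alice sets to $0$ exactly the following variables: $z_a$ with $\chi(p_0,a)=1$; $z_{p,a}$ with $\chi(p,a)=0$; and $z_{p,a,a',a''}$ with $\chi(p,a)=0$ and $\chi(p',a')=\chi(p'',a'')=1$. By induction from layer $t$ we have $G_{p,a}\le\chi(p,a)$, so the function is $0$ on her input.

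A variable that is $0$ for Alice and $1$ for Bob names a solution of $\mathcal S_{b,t}$ for the labeling $p\mapsto\chi(p,\eta_p)$. Now apply Theorem~\ref{thm:lift} and Lemma~\ref{lem:tree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c_2\ge4$ be a large absolute constant. If $d\le(\log s)^{c_2}$, take the AND of $\lfloor s/2\rfloor$ variables. Every circuit for it has size $\Omega(s)$, which proves the bound in this range.

Otherwise set $b=\lfloor(\log s)/c_1\rfloor$ and $t=\min\{2^b,\lfloor d/(c_1b)\rfloor\}$. Then $f_{b,t}$ has a monotone circuit of size at most $s$ and depth at most $d$. Both $t/b$ and $2^b$ are $d^{\Omega(1)}$.

Suppose $f_{b,t}$ has a $\delta$-resilient monotone circuit of size $S$. We may assume $\log S\le\log^2s$. Apply Theorem~\ref{thm:rounds} with $J=\lceil2\log S/b\rceil=O(\log s)$. The resulting protocol outputs only unnegated variables. It has at most $R=(\log s)^{O(J)}$ messages and $O(R\,2^{b/2}\log^4s)$ bits in total.

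Either alternative of Lemma~\ref{lem:hard} gives $R\ge d^{\Omega(1)}$. Hence $J=\Omega(\log d/\log\log s)$, with a constant that does not depend on $c_2$. For $c_2$ large this forces $J\ge2$, and so
\[
\log S>\frac{(J-1)\,b}{2}=\Omega\!\left(\frac{\log s\,\log d}{\log\log s}\right).\qedhere
\]
\end{proof}

\end{document}
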